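\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\asc}{asc}
\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\defn}[1]{\textsl{#1}}

\title{Counting Tamari intervals by pruning a leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the product formulas of Bostan, Chyzak and Pilaud for Tamari intervals.
It starts from the definition of rotations and proceeds by induction, deleting one leaf from both trees of an interval.
\end{abstract}

\maketitle

\section*{Introduction}

A \defn{binary tree} is either a leaf or a product~$AB$ of two binary trees, called its left and right \defn{children}.
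The products occurring in a tree are its \defn{nodes}, and its \defn{subtrees} are its nodes and its leaves.
A \defn{rotation} replaces a subtree~$(AB)C$ by~$A(BC)$.
Rotations are the cover relations of the \defn{Tamari lattice}~$\Tam(n)$ on the trees with $n$ nodes~\cite{Tamari}, and a comparable pair~$S \le T$ is called an \defn{interval}.
Let~$\des(T)$ and~$\asc(T)$ count the lower and upper covers of~$T$.
Thus $\des(T)$ nodes of~$T$ are right children, and $\asc(T)$ nodes of~$T$ are left children.
This note gives a new proof of the following two results of Bostan, Chyzak and Pilaud~\cite{BCP}.

\begin{theorem}
\label{thm:a}
Let~$n \ge 1$ and~$k \ge 0$, and let~$a_{n,k}$ count the intervals~$S \le T$ of~$\Tam(n)$ with $\des(S) + \asc(T) = k$. Then
\[
a_{n,k} = \frac{2}{n(n+1)} \binom{n+1}{k+2} \binom{3n}{k}.
\]
\end{theorem}

\begin{theorem}
\label{thm:b}
Let~$n \ge 1$ and~$k \ge 0$. Summing over the intervals of~$\Tam(n)$, we have
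\[
b_{n,k} := \sum_{S \le T} \binom{\des(S) + \asc(T)}{k} = \frac{2}{(3n+1)(3n+2)} \binom{n-1}{k} \binom{4n+1-k}{n+1}.
\]
\end{theorem}

As explained in~\cite{BCP}, these are the face numbers of the canonical complex of the Tamari lattice and of the cellular diagonal of the associahedron.
The case~$k = 0$ of Theorem~\ref{thm:b} is Chapoton's count of all intervals~\cite{Chapoton1}.

Earlier proofs of Theorem~\ref{thm:a} follow two routes.
The analytic proof of~\cite{BCP} builds on~\cite{Chapoton1, Chapoton2}: it sets up an equation with a catalytic variable, eliminates this variable, parametrizes the resulting quartic, and applies Lagrange inversion.
(The recent tree model of~\cite{BLM} for $m$-Tamari intervals is also enumerated through a catalytic equation.)
The other route first transforms intervals into different objects.
A second proof in~\cite{BCP} relies on bijections with planar triangulations and mobiles~\cite{BB, FH}.
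The simplest proof we know, and the closest to ours, is due to Fang, Fusy and Nadeau~\cite{FFN}.
They use the bracket vectors of~\cite{HT} to identify intervals with meandering trees, show by a planar closure that these are in bijection with the blossoming trees of~\cite{PS}, and then count blossoming trees.

Our proof needs no functional equation, no intermediate family, and no characterization of the Tamari order.
We give each leaf of an interval a degree, and observe that a leaf of degree~$1$ can be deleted from both trees and put back in a controlled number of ways.
The classical induction that counts labeled trees with prescribed degrees~\cite{Moon} then applies to the intervals themselves.
The degrees are taken from~\cite{FFN}; our contribution is the direct argument.

Section~\ref{sec:pruning} describes the deletion and Section~\ref{sec:proof} does the counting.
Together they are self-contained.
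Section~\ref{sec:comparison} relates the argument to earlier constructions.

\section{Pruning Tamari intervals}
\label{sec:pruning}

In this section, we define the degrees (Section~\ref{subsec:degrees}) and study the leaves of degree~$1$ (Section~\ref{subsec:pruning}).
We always identify the $i$th leaf of~$S$ with the $i$th leaf of~$T$.
An \defn{interval on~$V$}, where~$|V| = n+1$, is an interval of~$\Tam(n)$ whose leaves are labeled bijectively by~$V$, in any of the $(n+1)!$ ways.
A subtree \defn{starts} at its leftmost leaf and \defn{ends} at its rightmost leaf.
The subtrees starting at a given leaf are nested, and the largest is the only one that is not a left child.

\subsection{Degrees}
\label{subsec:degrees}

For a leaf~$v$ of an interval~$S \le T$, set
\[
p_v := \#\{\text{nodes of~$T$ starting at~$v$}\}
\qquad\text{and}\qquad
q_v := \#\{\text{nodes of~$S$ ending at~$v$}\}.
\]
The \defn{degree} of~$v$ is~$d_v := p_v + q_v$, and $v$ is \defn{synchronized} if~$p_v = 0$ or~$q_v = 0$.
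The following lemma restates a standard property of canopies, also used in~\cite{BCP}.

\begin{lemma}
\label{lem:degrees}
In an interval~$S \le T$ of~$\Tam(n)$ with~$n \ge 1$, the degrees are positive and sum to~$2n$, and exactly $\des(S) + \asc(T) + 2$ leaves are synchronized.
\end{lemma}

\begin{proof}
Each of the $2n$ nodes of~$S$ and~$T$ contributes to exactly one degree.
We have~$p_v = 0$ if and only if $v$ is a right child in~$T$, and~$q_v = 0$ if and only if $v$ is a left child in~$S$.
A leaf that is a left child remains so after a rotation, so these two cases exclude each other and~$d_v \ge 1$.
Among the $n$ left children in~$T$, exactly $n - \asc(T)$ are leaves.
The other $\asc(T) + 1$ leaves are those with~$p_v = 0$.
Symmetrically, $\des(S) + 1$ leaves have~$q_v = 0$.
\end{proof}

\subsection{Leaves of degree one}
\label{subsec:pruning}

To \defn{delete} a leaf from a tree is to replace its parent by its sibling.
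To undo a deletion in an interval, we record one subtree.
An \defn{upper slot} at a leaf~$u$ of an interval is a subtree of the upper tree starting at~$u$, and a \defn{lower slot} at~$u$ is a subtree of the lower tree ending at~$u$.
Since $u$ is itself a subtree, there are $p_u + 1$ upper slots and $q_u + 1$ lower slots at~$u$.

\begin{lemma}
\label{lem:pruning}
Let~$|V| \ge 3$ and~$v \in V$.
There is a bijection from the intervals~$S' \le T'$ on~$V \smallsetminus \{v\}$ with a marked slot to the intervals~$S \le T$ on~$V$ with~$d_v = 1$.
If the marked slot is an upper (resp.~lower) slot at~$u$, it increases~$p_u$ (resp.~$q_u$) by one, and changes no other~$p_x$ or~$q_x$ with~$x \ne v$.
\end{lemma}

\begin{proof}
Reflecting both trees and exchanging them preserves intervals, swaps~$p$ with~$q$, and swaps upper with lower slots.
It thus suffices to match the lower slots with the case~$(p_v, q_v) = (1,0)$.

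For a subtree~$E$ of a tree~$R$, let~$R[E]$ be obtained by replacing~$E$ by~$vE$.
When $E$ is the largest subtree of~$R$ starting at a leaf~$w$, we also write~$R^w$ for~$R[E]$.

Consider first any two trees~$S, T$ with the same sequence of leaves, comparable or not, and delete~$v$ from both to get~$S', T'$.
The condition~$(p_v, q_v) = (1,0)$ says that $v$ is a left child in both trees, and that its parent in~$T$ is not a left child.
Equivalently,
\[
S = S'[E] \qquad\text{and}\qquad T = (T')^w,
\]
where $E$ is a subtree of~$S'$ (the sibling of~$v$ in~$S$) and $w$ is the leaf where $E$ starts.
Hence $(S', T', E) \mapsto (S,T)$ is a bijection from pairs of trees with a marked subtree of~$S'$ to pairs of trees with~$(p_v, q_v) = (1,0)$.
The new node of~$S$ ends at the same leaf~$u$ as~$E$, and the old nodes of~$S$ keep their rightmost leaves.
The new node of~$T$ starts at~$v$, and the old nodes of~$T$ keep their leftmost leaves, because $v$ is attached to the \emph{largest} subtree starting at~$w$.
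So $q_u$ increases by one and nothing else changes.

It remains to see that~$S \le T$ if and only if~$S' \le T'$.
We make three observations.
\begin{enumerate}[(i)]
\item \emph{Deleting~$v$ preserves the order.}
Indeed, the two sides of a rotation~$(AB)C \to A(BC)$ become equal if $v$ is one of~$A$, $B$, $C$, and still differ by this rotation otherwise.

\item \emph{If $E$ starts at~$w$, then~$R[E] \le R^w$.}
Indeed, if $E$ is a left child with parent~$EF$, the rotation~$(vE)F \to v(EF)$ gives~$R[E] \le R[EF]$, and we iterate.

\item \emph{The map~$R \mapsto R^w$ preserves the order.}
Consider a rotation~$(AB)C \to A(BC)$ from~$R$ to~$\tilde R$.
In the list of subtrees that are not left children, viewed as sets of leaves, it only replaces~$B$ by~$BC$.
If $B$ does not start at~$w$, then $v$ is attached to corresponding subtrees of~$R$ and~$\tilde R$, and the same rotation leads from~$R^w$ to~$\tilde R^w$.
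If $B$ starts at~$w$, we go from~$R^w$ to~$\tilde R^w$ by the two rotations
\[
(A(vB))C \;\to\; A((vB)C) \;\to\; A(v(BC)).
\]
\end{enumerate}
By~(i), $S \le T$ implies~$S' \le T'$.
By~(ii) and~(iii), $S' \le T'$ implies~$S = S'[E] \le (S')^w \le (T')^w = T$.
\end{proof}

\begin{example}
The interval~$(xy)z \le x(yz)$ has five lower slots~$E$. They produce the following intervals.
\[
\begin{array}{c|ccccc}
E & x & xy & (xy)z & y & z \\
\hline
T & v(x(yz)) & v(x(yz)) & v(x(yz)) & x(v(yz)) & x(y(vz)) \\
S & ((vx)y)z & (v(xy))z & v((xy)z) & (x(vy))z & (xy)(vz) \\
u & x & y & z & y & z
\end{array}
\]
\end{example}

\section{Inductive proof}
\label{sec:proof}

We first count the intervals with prescribed degrees (Section~\ref{subsec:prescribed}), and then obtain each of the two theorems by a summation (Sections~\ref{subsec:a} and~\ref{subsec:b}).

\subsection{Intervals with prescribed degrees}
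\label{subsec:prescribed}

\begin{proposition}
\label{prop:prescribed}
Let~$|V| = n+1 \ge 2$, let~$X \subseteq V$, and let~$(d_x)_{x \in V}$ be positive integers with sum~$2n$.
The number of intervals on~$V$ with degrees~$(d_x)_{x \in V}$ and with set of synchronized leaves~$X$ is
\[
2 \, (n-1)! \prod_{x \in V} c_x,
\qquad\text{where}\qquad
c_x := \begin{cases} d_x & \text{if } x \in X, \\ \binom{d_x}{2} & \text{if } x \notin X. \end{cases}
\]
\end{proposition}

\begin{proof}
A leaf of degree~$1$ is synchronized.
So if~$d_x = 1$ for some~$x \notin X$, the number and the formula both vanish, and we exclude this case.
For~$n = 1$, we then have~$X = V$, and we count the two labelings of the only interval.

Let~$n \ge 2$.
As~$2n < 2(n+1)$, we can fix a label~$v$ with~$d_v = 1$, and hence~$c_v = 1$.
By Lemma~\ref{lem:pruning}, we must count intervals on~$V \smallsetminus \{v\}$ with a suitable marked slot.
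Fix the leaf~$u$ of this slot and write~$d := d_u$.
In the smaller interval, $u$ has degree~$d-1$, while all other leaves already have their prescribed degree and status (synchronized or not).
If~$d \ge 2$, the induction hypothesis shows that $u$ contributes
\[
2 \, (n-2)! \; \gamma_u \prod_{x \ne u,v} c_x,
\]
where $\gamma_u$ is the factor of~$u$ in the smaller interval times the number of suitable slots, summed over the possible statuses of~$u$ there.
\begin{itemize}
\item If~$u \in X$, then $u$ was already synchronized, and the slot is one of the $d$ slots on its nonzero side. Thus
\[
\gamma_u = d \, (d-1) = (d-1) \, c_u.
\]
\item If~$u \notin X$, then either $u$ was not synchronized and the slot is any of its $d+1$ slots, or $u$ was synchronized and the slot is the only one on its zero side. Thus
\[
\gamma_u = (d+1) \binom{d-1}{2} + (d-1) = (d-1) \binom{d}{2} = (d-1) \, c_u.
\]
\end{itemize}
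If~$d = 1$, then $u$ contributes nothing, since degrees are positive by Lemma~\ref{lem:degrees}.
In all cases, $u$ therefore contributes~$2 \, (n-2)! \, (d_u - 1) \prod_{x \in V} c_x$.
We conclude since
\[
\sum_{u \ne v} (d_u - 1) = 2n - (n+1) = n-1. \qedhere
\]
\end{proof}

\subsection{Theorem~\ref{thm:a} by summing over degrees}
\label{subsec:a}

By Lemma~\ref{lem:degrees}, there are $(n+1)! \, a_{n,k}$ intervals on~$V$ with $k+2$ synchronized leaves.
In particular, both sides of Theorem~\ref{thm:a} vanish for~$k \ge n$.
For~$k < n$, we sum Proposition~\ref{prop:prescribed} over all sets~$X$ of size~$k+2$ and all degrees.
Since $\sum_{d \ge 1} d \, t^d = t/(1-t)^2$ and $\sum_{d \ge 1} \binom{d}{2} t^d = t^2/(1-t)^3$, we get
\begin{align*}
(n+1)! \, a_{n,k}
& = 2 \, (n-1)! \binom{n+1}{k+2} \, [t^{2n}] \left( \frac{t}{(1-t)^2} \right)^{k+2} \left( \frac{t^2}{(1-t)^3} \right)^{n-1-k} \\
& = 2 \, (n-1)! \binom{n+1}{k+2} \, [t^k] \frac{1}{(1-t)^{3n+1-k}}
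= 2 \, (n-1)! \binom{n+1}{k+2} \binom{3n}{k}.
\end{align*}
Dividing by~$(n+1)!$ gives Theorem~\ref{thm:a}. \qed

\subsection{Theorem~\ref{thm:b} by Vandermonde's identity}
\label{subsec:b}

This last step is the same as in~\cite{BCP}.
Both sides vanish for~$k \ge n$.
For~$k < n$, Theorem~\ref{thm:a}, the relation $\binom{3n}{\ell} \binom{\ell}{k} = \binom{3n}{k} \binom{3n-k}{\ell-k}$ and Vandermonde's identity give
\begin{align*}
b_{n,k} = \sum_{\ell = k}^{n-1} a_{n,\ell} \binom{\ell}{k}
& = \frac{2}{n(n+1)} \binom{3n}{k} \sum_{\ell = k}^{n-1} \binom{n+1}{n-1-\ell} \binom{3n-k}{\ell-k} \\
& = \frac{2}{n(n+1)} \binom{3n}{k} \binom{4n+1-k}{n-1-k}.
\end{align*}
This expression and the one in Theorem~\ref{thm:b} both expand to
\[
\frac{2 \, (4n+1-k)!}{n \, (n+1) \, (3n+1) \, (3n+2) \; k! \, (n-1-k)! \, (3n-k)!},
\]
which completes the proof. \qed

\section{Relation to earlier constructions}
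\label{sec:comparison}

We close with two remarks on the origins of the argument. Neither is used above.

\begin{remark}
The bijection of~\cite{FFN} turns the leaves of an interval into the vertices of a blossoming tree, where $v$ carries $p_v$ half-edges of one color, $q_v$ half-edges of the other, and two buds.
The $d_v + 2$ slots at~$v$ play the role of the corners around this vertex, and Lemma~\ref{lem:pruning} corresponds to attaching a pendant vertex in a corner.
This picture suggested our proof, and Proposition~\ref{prop:prescribed} can also be derived from that bijection.
The simplification comes from checking the attachment directly on rotations.
The blossoming tree then never has to be built, shown to be a tree, or closed back into an interval: the existence of a leaf of degree~$1$ is enough.
On the other hand, the bijection of~\cite{FFN} gives more, such as the enumeration of self-dual intervals.
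\end{remark}

\begin{remark}
The operation~$R \mapsto R[E]$ is the growth step in R\'emy's enumeration of binary trees~\cite{Remy}.
Lemma~\ref{lem:pruning} performs this step freely in one tree of the interval, and at a forced place in the other.
The proof of Proposition~\ref{prop:prescribed} is modeled on the usual proof that $(n-1)! / \prod_x (d_x - 1)!$ trees on $n+1$ labeled vertices have degrees~$(d_x)$; see~\cite{Moon}.
\end{remark}

\end{document}
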